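\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wto}{w_{\mathrm{touch}}}

\title{Minimum degree conditions for long tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

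\begin{document}

\begin{abstract}
We study the conditions that force a $k$-uniform hypergraph on $n$ vertices to contain a tight cycle on $\alpha n$ vertices. Allen, B\"ottcher, Cooley and Mycroft proved that edge density $\alpha+o(1)$ suffices, while for large $k$ the known constructions only reach about $1-e^{-\alpha}$. We show that for every $\alpha$ the threshold is $\alpha-O(1/\sqrt k)$. This solves the Erd\H{o}s--Gallai problem for tight cycles asymptotically in the uniformity. We also show that the corresponding minimum $d$-degree threshold is $\alpha-O(\log k/\sqrt{k-d})$. As a bound valid for all $\alpha$, this is best possible up to the logarithmic factor.

Finally, we determine how large a tight component is guaranteed by a given edge density, up to a constant factor in the exponent. In particular, for density $1-\theta$ close to $1$, the guaranteed component has density $\exp(-\Theta(\theta^2k))$.
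\end{abstract}

\maketitle

\section{Introduction}

Two classic results relate the density of a graph to the length of its cycles. Dirac~\cite{Dir} showed that minimum degree $\alpha n$ forces a cycle on more than $\alpha n$ vertices, and a Hamilton cycle once $\alpha\geq 1/2$. Erd\H{o}s and Gallai~\cite{EG} showed that for the first conclusion it is essentially enough to bound the average degree. In this paper we ask how these two theorems extend to hypergraphs.

A \emph{$k$-graph} is a hypergraph whose edges have $k$ vertices each. For $0\leq d<k$, the \emph{relative degree} of a $d$-set in an $n$-vertex $k$-graph $G$ is the number of edges containing it, divided by $\binom{n-d}{k-d}$. We write $\overline\delta_d(G)$ for the minimum relative degree of a $d$-set. So $\overline\delta_0(G)$ is the \emph{edge density}, and $\overline\delta_d(G)\leq\overline\delta_0(G)$ by averaging. A \emph{tight cycle} is a cyclic sequence of more than $k$ distinct vertices in which any $k$ consecutive vertices form an edge. Logarithms are natural unless a base is given.

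Most work in the area concerns the threshold $\hc_d(k)$ for $\overline\delta_d$ above which a tight Hamilton cycle appears. It equals $1/2$ for $k-d=1$~\cite{RRS}, $5/9$ for $k-d=2$~\cite{RRRSS,PRRS,LS} and $5/8$ for $k-d=3$~\cite{LSV}. Lang and Sanhueza-Matamala~\cite{LS} conjectured that a construction of Han and Zhao~\cite{HZ} is always optimal. Lin, Wang, Zhang and Zhou~\cite{LWZZ} recently confirmed this when $r=k-d$ is odd and $d\geq C\sqrt r$ for a suitable constant $C$, in which case
\begin{equation}\label{eq:hc}
\hc_d(k)=1-2^{-r}\binom{r}{(r-1)/2}=1-\Theta\Big(\frac1{\sqrt{k-d}}\Big).
\end{equation}
Much less is known about cycles that cover a given proportion of the vertices.

\begin{definition}[Long cycle threshold]
For $0\leq d<k$ and $0<\alpha<1$, let $\lc_d(k,\alpha)$ be the least $\delta\geq0$ such that, for all $\eps>0$ and all large enough $n$, every $n$-vertex $k$-graph $G$ with $\overline\delta_d(G)\geq\delta+\eps$ has a tight cycle on at least $\alpha n$ vertices.
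\end{definition}

Allen, B\"ottcher, Cooley and Mycroft~\cite[Theorem~1]{ABCM} proved the following. For $k\geq3$, $\eps>0$ and large $n$, every $n$-vertex $k$-graph of edge density at least $\alpha+\eps$ contains tight cycles of all lengths up to $\alpha n$ that are divisible by $k$. Hence
\begin{equation}\label{eq:upper}
\lc_d(k,\alpha)\leq\lc_0(k,\alpha)\leq\alpha.
\end{equation}
For paths of bounded length, a bound of this shape is attained by packing cliques along a design~\cite{GKL}. However, as noted in~\cite{ABCM}, such designs do not exist even approximately once the length is much larger than $\sqrt n$. For fixed $\alpha$ and large $k$, the best construction in~\cite{ABCM} consists of all $k$-sets that meet a set of about $\alpha n/k$ vertices. Its edge density tends to $1-e^{-\alpha}$, and its minimum relative $d$-degree is at most $\alpha(k-d)/k+o(1)$. For large $k$, this construction is extremal for matchings on $\alpha n$ vertices~\cite{CSW}, so one might expect the same for cycles. Our first result shows that it is the upper bound~\eqref{eq:upper} that is correct.

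\begin{theorem}\label{thm:density}
For all $k\geq3$ and $0<\alpha<1$, we have
\[
\alpha-\frac{2\alpha^{3/2}}{\sqrt k}\leq\lc_0(k,\alpha)\leq\alpha.
\]
\end{theorem}

Our main result states that almost nothing is gained by assuming a minimum $d$-degree condition instead, unless $d$ is very close to $k$.

\begin{theorem}\label{thm:degree}
For all $k\geq3$, $1\leq d<k$ and $0<\alpha<1$, we have
\[
\alpha-\frac{50\log k}{\sqrt{k-d}}\leq\lc_d(k,\alpha)\leq\alpha.
\]
\end{theorem}

So the threshold tends to $\alpha$ whenever $(k-d)/\log^2k\to\infty$. This includes the minimum vertex degree. Since $\lc_d(k,\alpha)\leq\hc_d(k)$, letting $\alpha\to1$ in the range of~\eqref{eq:hc} shows that the error term is best possible up to a factor of $O(\log k)$.

The constructions behind these theorems consist of a great number of small pieces. Call two edges \emph{adjacent} if they share $k-1$ vertices. The connected components of the edge set under this relation are the \emph{tight components}, and every tight cycle lies within one of them. Lang and Sanhueza-Matamala~\cite[Section~11]{LS} proposed to study the size of the largest tight component as a function of the edge density.

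\begin{definition}[Component function]
For $0<\delta<1$, consider the minimum, over all $n$-vertex $k$-graphs of edge density at least $\delta$, of the edge density of a largest tight component. We denote its limit inferior as $n\to\infty$ by $\tc_k(\delta)$.
\end{definition}

It was shown in~\cite[Section~3.1]{LS} that $\tc_k(\delta)\geq\delta^k$, and in~\cite{LWZZ} that $\tc_k(\delta)\geq1/2$ for some $\delta=1-\Theta(1/\sqrt k)$. We find the order of the exponent for every fixed $\delta$. Set $A=\log(1/\delta)/(1-\delta)$ and
\[
c_-(\delta)=A-1-\log A,\qquad c_+(\delta)=\min\Big\{\Big(\frac{1-\delta}{\delta}\Big)^2,\ \log\frac1\delta\Big\}.
\]

\begin{theorem}\label{thm:components}
For fixed $0<\delta<1$ and $k\to\infty$, we have
\[
e^{-(c_+(\delta)+o(1))k}\leq\tc_k(\delta)\leq e^{-(c_-(\delta)+o(1))k}.
\]
\end{theorem}

As $\delta\to1$, we have $c_-\sim(1-\delta)^2/8$ and $c_+\sim(1-\delta)^2$. As $\delta\to0$, both are asymptotic to $\log(1/\delta)$. Hence $c_+/c_-$ is bounded by an absolute constant, and the bound $\delta^k$ is far from the truth when $\delta$ is close to $1$.

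All three theorems are asymptotic in the uniformity. They do not determine the thresholds for any fixed $k$, and they give no new bound for Hamilton cycles.

\subsection{Packing barriers}

A standard way to rule out long cycles is to make every edge use many vertices of a small set. A single obstruction of this type, with more than a few vertices per edge, has very few edges. Our plan is to use exponentially many of them, and to place them so that no two are joined by a pair of adjacent edges.

For a tuple $e\in W^k$ and $Y\subseteq W$, we write $|e\cap Y|$ for the number of positions of $e$ whose entry is in $Y$. We regard $k$-sets as tuples in an arbitrary order.

\begin{definition}[Barrier]
A \emph{barrier} on $W$ is a pair $(Y,t)$ with $Y\subseteq W$ and $1\leq t\leq k$. A tuple $e\in W^k$ \emph{lies in} $(Y,t)$ if $|e\cap Y|\geq t$, and it \emph{touches} $(Y,t)$ if $|e\cap Y|\geq t-1$. A $k$-graph lies in a barrier if all its edges do.
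\end{definition}

A tight cycle has as many edges as vertices, and each vertex is in $k$ of its edges. Double counting therefore shows that
\begin{equation}\label{eq:length}
\text{a tight cycle lying in $(Y,t)$ has at most $k|Y|/t$ vertices.}
\end{equation}

\begin{definition}[Efficient family]
Let $\cB$ be a family of barriers on a finite set $W$, each with a positive weight. For $e\in W^k$, let $\win(e)$ be the total weight of the barriers in which $e$ lies, and let $\wto(e)$ be the total weight of those it touches. We say that $\cB$ is \emph{$\delta$-efficient} if $\win(e)\geq\delta\,\wto(e)>0$ for every $e\in W^k$.
\end{definition}

The next result turns efficient families into hypergraphs.

\begin{theorem}[Packing Theorem]\label{thm:packing}
Let $\cB$ be a $\delta$-efficient family on $[N]$, where $N\geq k$.
\begin{enumerate}[\upshape(i)]
\item There is a $k$-graph on $[N]$ of edge density at least $\delta$ in which every tight component lies in a barrier of $\cB$.
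\item Suppose that $N=k^3$ and $0\leq d\leq k-16$. For all large $n$, there are an $n$-vertex $k$-graph $G$ and a map $\tau\colon V(G)\to[N]$ with fibres of size $n/N+O_k(1)$ such that
\[
\overline\delta_d(G)\geq\delta-\frac{40\log k}{\sqrt{k-d}}
\]
and every tight component of $G$ lies in $(\tau^{-1}(Y),t)$ for some $(Y,t)\in\cB$.
\end{enumerate}
\end{theorem}

Part~(i) follows from a familiar device: order the candidates at random and give each point to the first one that reaches it. Linial and Saks~\cite{LiS} used a rule of this kind to decompose graphs. Kindler, O'Donnell, Rao and Wigderson~\cite{KORW} and Alon and Klartag~\cite{AK} used it to construct foams and spines of tori. Part~(ii) has to serve every $d$-set, including those whose vertices all have the same image under $\tau$. This is why efficiency is required of tuples with repeated entries too. The following lemma provides such families.

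\begin{lemma}[Efficiency Lemma]\label{lem:efficient}
Let $1\leq j\leq k<N$ be integers and let $p,\delta\in(0,1)$ satisfy
\begin{equation}\label{eq:condition}
\delta j+\frac{\delta^2}{1-\delta}\leq pk-(1-\delta)p(j-1).
\end{equation}
Then there is a $\delta$-efficient family on $[N]$ whose barriers $(Y,t)$ satisfy $|Y|\leq pN+k+1$ and $t\geq j$.
\end{lemma}

When $1\ll j\ll k$, condition~\eqref{eq:condition} allows $\delta\approx pk/j$. By~\eqref{eq:length}, this is also the proportion of vertices that a cycle can cover. The two losses are of order $1/j$ and $j/k$, which explains the term $1/\sqrt k$.

\subsection{Lower and upper shadows}

The bounds~\eqref{eq:upper} and $\tc_k(\delta)\geq\delta^k$ both start from the fact that no $(k-1)$-set is contained in edges of two tight components. To improve the latter bound, we also use that no $(k+1)$-set contains edges of two tight components.

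Let $V$ be a finite set, and let $\mu$ be the uniform probability measure on $V^t$ for each $t\geq0$. A set $C\subseteq V^t$ is \emph{symmetric} if it is invariant under permuting positions. Its \emph{lower shadow} $\partial^-C\subseteq V^{t-1}$ consists of the tuples obtained from a member of $C$ by deleting an entry. Its \emph{upper shadow} $\partial^+C\subseteq V^{t+1}$ consists of the tuples obtained by inserting one.

\begin{lemma}[Shadow Lemma]\label{lem:shadow}
Let $k\geq2$ and $\gamma>0$. If $C\subseteq V^k$ is non-empty and symmetric with $\mu(\partial^-C)+\mu(\partial^+C)\leq2(1+\gamma)\mu(C)$, then
\[
\mu(C)\geq e^{-\gamma^2(k+3)}(ek)^{-2-3\gamma}.
\]
\end{lemma}

Neither shadow on its own gives an exponent that is quadratic in $\gamma$. For the lower shadow, this can be seen from $C=Y^k$.

\subsection{Organisation of the paper}

In Section~\ref{sec:packing}, we prove the Packing Theorem. In Section~\ref{sec:efficient}, we prove the Efficiency Lemma and derive Theorems~\ref{thm:density} and~\ref{thm:degree}. Section~\ref{sec:components} contains the proofs of the Shadow Lemma and Theorem~\ref{thm:components}. Open problems are collected in Section~\ref{sec:conclusion}.

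\section{From efficient families to hypergraphs}\label{sec:packing}

In this section we prove Theorem~\ref{thm:packing}. We first describe a random packing in which each tuple survives with probability at least $\delta$. We then combine many independent packings into a single $k$-graph, in such a way that the link of each $d$-set samples a large number of them.

\subsection{First fit}

Let $\cB$ be a $\delta$-efficient family on $W$. Give each barrier an independent, exponentially distributed time whose rate is the weight of the barrier. The \emph{owner} of $e\in W^k$ is the earliest barrier that $e$ touches. We say that $e$ is \emph{accepted} if it lies in its owner. Neither notion depends on the order of the entries of $e$. We call the outcome a \emph{first-fit packing}.

\begin{proposition}\label{prop:firstfit}
A first-fit packing has the following properties.
\begin{enumerate}[\upshape(a)]
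\item Every $e\in W^k$ is accepted with probability at least $\delta$.
\item If two accepted tuples agree in $k-1$ positions after reordering, then they have the same owner.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the barriers touched by $e$, each is the earliest with probability proportional to its weight. So $e$ is accepted with probability $\win(e)/\wto(e)\geq\delta$.

For~(b), let the tuples be $e$ and $e'$, with owners $B$ and $B'$. Since $e$ lies in $B$, the tuple $e'$ touches $B$. Hence $B'$ is no later than $B$. By symmetry, $B$ is no later than $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}(i)]
Let the edges be the accepted $k$-subsets of $[N]$. By Proposition~\ref{prop:firstfit}(a), some outcome has edge density at least $\delta$. By~(b), the edges of a tight component have a common owner, and they all lie in it.
\end{proof}

\subsection{Seeds}

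For the rest of this section, let $N=k^3$ and
\[
r=k-d\geq16,\qquad M=\lfloor\sqrt r/2\rfloor,\qquad b=\lceil4\log_2k\rceil.
\]
A vector $z\in\mathbb Z^b$ is \emph{stable} if none of its coordinates is divisible by $M$. Its \emph{seed} is $\lfloor z/M\rfloor$, where we round each coordinate. Two stable vectors that differ by at most $1$ in each coordinate have the same seed. Discarding unstable vectors will play the role of the forbidden intersection size in the construction of Han and Zhao~\cite{HZ}.

\begin{proposition}\label{prop:seed}
Let $a\in\mathbb Z^b$, and let $Z$ have $b$ independent coordinates with distribution $\Bin(r,1/2)$.
\begin{enumerate}[\upshape(a)]
\item The vector $a+Z$ is stable with probability at least $1-6b/\sqrt r$.
\item The seed of $a+Z$ takes each value with probability at most $2^{-b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The distribution $\Bin(r,1/2)$ is unimodal and its atoms have mass at most $1/\sqrt r$. So any $M$ consecutive integers have total mass at most $1/2$, which gives~(b).

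Now fix a residue class modulo $M$. All but two of its members have mass at most the average mass of a block of $M$ consecutive integers, which starts at that member and points towards the mode without passing it. These blocks can be chosen disjoint. Hence the class has mass at most $1/M+2/\sqrt r\leq6/\sqrt r$. A union bound gives~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}(ii)]
For each $s\in\{0,\dots,k\}^b$, take an independent first-fit packing $P_s$ of $\cB$. For $a\in\{0,\dots,d\}^b$, let $\pi_a$ be the distribution of the seed of $a+Z$, with $Z$ as in Proposition~\ref{prop:seed}. We claim that the packings can be chosen so that
\begin{equation}\label{eq:good}
\sum_s\pi_a(s)\,\one[\text{$P_s$ accepts $e$}]\geq\delta-\frac1{\sqrt k}
\qquad\text{for all $a$ and all $e\in[N]^k$.}
\end{equation}
For fixed $a$ and $e$, the indicators are independent with mean at least $\delta$. Moreover, $\sum_s\pi_a(s)^2\leq2^{-b}\leq k^{-4}$ by Proposition~\ref{prop:seed}(b). By Hoeffding's inequality~\cite{Hoe}, the bound in~\eqref{eq:good} fails with probability at most $\exp(-2k^3)$. There are at most $k^bN^k=k^{b+3k}<\exp(2k^3)$ choices of $a$ and $e$, which proves the claim. Fix such packings.

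Split a set $V$ of $n$ vertices as evenly as possible into classes indexed by $[N]\times\{0,1\}^b$. Write $(\tau(v),\xi(v))$ for the index of the class of $v$. For $e\subseteq V$, let $\xi(e)=\sum_{v\in e}\xi(v)$, and let $\tau(e)$ be the tuple of the values $\tau(v)$ with $v\in e$. We make a $k$-set $e$ an edge of $G$ if $\xi(e)$ is stable and $P_s$ accepts $\tau(e)$, where $s$ is the seed of $\xi(e)$.

Consider adjacent edges $e$ and $e'$. The stable vectors $\xi(e)$ and $\xi(e')$ differ by at most $1$ in each coordinate, so they have the same seed $s$. By Proposition~\ref{prop:firstfit}(b), the tuples $\tau(e)$ and $\tau(e')$ have the same owner in $P_s$. It follows that every tight component lies in $(\tau^{-1}(Y),t)$ for some $(Y,t)\in\cB$.

It remains to bound the degree of a $d$-set $D$. Extend $D$ to a $k$-set $e$ by $r$ random vertices. Up to an error that tends to $0$ with $n$, uniformly in $D$, their indices are independent and uniform in $[N]\times\{0,1\}^b$. In this limiting distribution, $\xi(e)=\xi(D)+Z$ with $Z$ independent of $\tau(e)$. We condition on $\tau(e)$ and apply~\eqref{eq:good} with $a=\xi(D)$, together with Proposition~\ref{prop:seed}(a). This shows that the relative degree of $D$ is at least
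\[
\delta-\frac1{\sqrt k}-\frac{6b}{\sqrt r}-o(1)
\geq\delta-\frac{24\log_2k+7}{\sqrt r}-o(1)
\geq\delta-\frac{40\log k}{\sqrt r},
\]
where we used that $k\geq16$ and that $n$ is large.
\end{proof}

\section{How to obtain efficient families}\label{sec:efficient}

We now prove Lemma~\ref{lem:efficient} and apply it to long cycles. For tuples with distinct entries, it would be enough to take all barriers $(Y,j)$ with $Y$ of a fixed size. Repeated entries can make $|e\cap Y|$ overshoot $j$ by a long way. We compensate for this by giving a small weight to every barrier $(Y,t)$ with $t>j$.

\subsection{A switching argument}

\begin{proof}[Proof of Lemma~\ref{lem:efficient}]
Let
\[
m=\lceil p(N-k)\rceil+k\qquad\text{and}\qquad\omega=\frac{\delta}{(1-\delta)p(k-j+1)}.
\]
Then $k\leq m\leq N$ and $m\leq pN+k+1$. For each $m$-set $Y\subseteq[N]$, we take the barrier $(Y,j)$ with weight $1/\binom Nm$. We also take the barriers $(Y,t)$ for $j<t\leq k$, each with weight $\omega/\binom Nm$.

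Fix $e\in[N]^k$. Let $X=|e\cap Y|$ for a uniformly random $m$-set $Y$, and set
\[
P=\Pr(X=j-1),\qquad T=\Pr(X\geq j),\qquad S=\sum_{t>j}\Pr(X\geq t)=\E\big[(X-j)\one_{X\geq j}\big].
\]
Note that $T>0$, because some $m$-set contains all entries of $e$. By definition,
\begin{equation}\label{eq:weights}
\win(e)=T+\omega S\qquad\text{and}\qquad\wto(e)\leq P+T+\omega(T+S).
\end{equation}

We first show that
\begin{equation}\label{eq:switch}
S+(j-pk)T\geq p(k-j+1)P.
\end{equation}
Consider a position of $e$, with entry $i$. Let $\cA$ be the family of $m$-sets $Y$ with $i\notin Y$ and $|e\cap Y|\geq j-1$. Let $\cA'$ be the family of those with $i\in Y$ and $|e\cap Y|\geq j$. In any $Y\in\cA$, we can replace by $i$ an element that does not occur in $e$. There are at least $m-k$ ways to do so, and each gives a member of $\cA'$. Each member of $\cA'$ arises in at most $N-m$ ways. Hence $(m-k)|\cA|\leq(N-m)|\cA'|$. Since $m-k\geq p(N-k)$ and $N-m\leq(1-p)(N-k)$, it follows that $p|\cA|\leq(1-p)|\cA'|$. Summing over the $k$ positions, we obtain
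\[
p\,\E\big[(k-X)\one_{X\geq j-1}\big]\leq(1-p)\,\E\big[X\one_{X\geq j}\big].
\]
In other words, $p\big((k-j+1)P+(k-j)T-S\big)\leq(1-p)(jT+S)$, which rearranges to~\eqref{eq:switch}.

Next, observe that condition~\eqref{eq:condition} can be written as $j-pk+\delta/(1-\delta)\leq1/\omega$, or equivalently as
\[
1-\delta-\delta\omega\geq(1-\delta)\omega(j-pk).
\]
Together with~\eqref{eq:weights} and~\eqref{eq:switch}, this gives
\begin{align*}
\win(e)-\delta\,\wto(e)
&\geq(1-\delta-\delta\omega)T+(1-\delta)\omega S-\delta P\\
&\geq(1-\delta)\omega\big(S+(j-pk)T\big)-\delta P\\
&\geq(1-\delta)\omega p(k-j+1)P-\delta P=0.
\end{align*}
So the family is $\delta$-efficient.
\end{proof}

\subsection{Long cycles}

It remains to choose $j$ and $p$.

\begin{corollary}\label{cor:cycles}
Let $N>k\geq3$ and $0<\alpha<1$, and suppose that $\delta=\alpha-2\alpha^{3/2}/\sqrt k$ is positive. Then there is a $\delta$-efficient family on $[N]$ whose barriers $(Y,t)$ satisfy $k|Y|/t\leq\alpha N+k(k+1)$.
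\end{corollary}

\begin{proof}
Let $\sigma=\alpha^{3/2}/\sqrt k$, $j=\lceil\sqrt{\alpha k}/(1-\delta)\rceil$ and $p=\alpha j/k$. We check that $j\leq k$, and hence $p<1$. If $\alpha\geq1/2$, then $1-\delta\geq2\sigma$ gives $\sqrt{\alpha k}/(1-\delta)\leq k/(2\alpha)\leq k$. Otherwise $1-\delta>1/2$, and so $\sqrt{\alpha k}/(1-\delta)\leq\sqrt{2k}\leq k$.

After dividing by $j$, condition~\eqref{eq:condition} becomes
\[
\frac{\delta^2}{(1-\delta)j}+\frac{\alpha(1-\delta)(j-1)}{k}\leq\alpha-\delta=2\sigma.
\]
This holds, since both terms on the left are at most $\sigma$ by the choice of $j$. The barriers given by Lemma~\ref{lem:efficient} satisfy $k|Y|/t\leq k(pN+k+1)/j\leq\alpha N+k(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The upper bound is~\eqref{eq:upper}, and we may assume that the lower bound is positive. Take $\alpha'<\alpha$ close to $\alpha$, and apply Corollary~\ref{cor:cycles} with $\alpha'$ and $N=n$. Theorem~\ref{thm:packing}(i) gives an $n$-vertex $k$-graph of edge density at least $\alpha'-2\alpha'^{3/2}/\sqrt k$. By~\eqref{eq:length}, its tight cycles have at most $\alpha'n+k(k+1)$ vertices, which is less than $\alpha n$ for large $n$. Letting $\alpha'\to\alpha$ finishes the proof.
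\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Again we only need the lower bound, and we may assume that it is positive. Then $k-d\geq16$ and $\alpha>3/k+2/\sqrt k$. Apply Corollary~\ref{cor:cycles} with $\alpha-3/k$ and $N=k^3$. We obtain a $\delta$-efficient family with $\delta\geq\alpha-3/k-2/\sqrt k$ whose barriers satisfy
\[
\frac{k|Y|}{tN}\leq\alpha-\frac3k+\frac{k+1}{k^2}\leq\alpha-\frac1k.
\]
Let $G$ be the $n$-vertex $k$-graph given by Theorem~\ref{thm:packing}(ii). Then
\[
\overline\delta_d(G)\geq\alpha-\frac3k-\frac2{\sqrt k}-\frac{40\log k}{\sqrt{k-d}}\geq\alpha-\frac{50\log k}{\sqrt{k-d}}.
\]
By~\eqref{eq:length}, every tight cycle of $G$ has at most $(\alpha-1/k)n+O_k(1)$ vertices, which is less than $\alpha n$ for large $n$.
\end{proof}

\section{Large tight components}\label{sec:components}

We begin this section by deriving Theorem~\ref{thm:components} from the Shadow Lemma. The lemma is proved in the two subsections that follow.

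\begin{proof}[Proof of Theorem~\ref{thm:components}]
We start with the upper bound. Note that $1<A<1/\delta$. So
\[
q=\frac{1-1/A}{1-\delta}\qquad\text{and}\qquad p_0=\frac{q\delta}{1-q+q\delta}
\]
satisfy $0<p_0<q<1$. Fix $p$ with $p_0<p<q$. The inequality $p>p_0$ is equivalent to $\delta q<p-(1-\delta)pq$. Hence~\eqref{eq:condition} holds with $j=\lceil qk\rceil$ for all large $k$. By Lemma~\ref{lem:efficient} and Theorem~\ref{thm:packing}(i), for every $n>k$ there is an $n$-vertex $k$-graph of edge density at least $\delta$ in which each tight component lies in a barrier $(Y,t)$ with $|Y|\leq pn+k+1$ and $t\geq qk$. Letting $n\to\infty$ and using Chernoff's bound, we obtain
\[
\tc_k(\delta)\leq\Pr\big(\Bin(k,p)\geq qk\big)\leq e^{-kD(p)},
\quad\text{where }D(p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
\]
We can take $p$ arbitrarily close to $p_0$, and
\[
D(p_0)=q\log(1/\delta)+\log\big(1-q(1-\delta)\big)=A-1-\log A=c_-(\delta).
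\]

Now we turn to the lower bound. Let $G$ be a $k$-graph of edge density at least $\delta$ on a set $V$ of $n$ vertices. For each tight component, consider the symmetric set $C\subseteq V^k$ of all orderings of its edges. The measures $\mu(C)$ sum to at least $\delta-o(1)$ as $n\to\infty$.

Two edges that extend the same $(k-1)$-tuple are equal or adjacent. The same is true of two edges obtained by deleting an entry from the same $(k+1)$-tuple. So the lower shadows of the sets $C$ are pairwise disjoint, and so are their upper shadows. By averaging, one of these sets satisfies
\[
\mu(\partial^-C)+\mu(\partial^+C)\leq\frac{2}{\delta-o(1)}\,\mu(C).
\]
The edge density of the corresponding component is at least $\mu(C)$. With $\gamma=(1-\delta)/\delta$, Lemma~\ref{lem:shadow} therefore yields
\[
\tc_k(\delta)\geq e^{-\gamma^2(k+3)}(ek)^{-2-3\gamma}.
\]
Together with the bound $\tc_k(\delta)\geq\delta^k$ from~\cite{LS}, this completes the proof.
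\end{proof}

\subsection{Shadows and links}

Let $t\geq1$, and let $C\subseteq V^t$ be non-empty and symmetric. The \emph{link} of $x\in V$ is the symmetric set $C_x=\{y\in V^{t-1}\colon(x,y)\in C\}$. We define
\[
g_C(x)=\frac{\mu(C_x)}{\mu(C)}\qquad\text{and}\qquad h(C)=\frac{\mu(\partial^-C)+\mu(\partial^+C)}{2\mu(C)}-1.
\]
Both shadows have measure at least $\mu(C)$, so $h(C)\geq0$. The function $g_C$ is the density, with respect to $\mu$, of any one entry of a uniformly random member of $C$.

The next proposition shows that small shadows force $g_C$ to be nearly constant. It also shows that the property of having small shadows passes to links on average. In it, $\E_x$ denotes the expectation over a uniformly random $x\in V$.

\begin{proposition}\label{prop:link}
Write $g=g_C$ and $h=h(C)$. Then
\begin{enumerate}[\upshape(a)]
\item $\E_x\,g(x)^2\leq1+h^2+(1+2h)/t$, and
\item if $t\geq2$, then $\E_x\,g(x)h(C_x)\leq h$, where terms with $C_x=\emptyset$ count as zero.
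\end{enumerate}
\end{proposition}

\begin{proof}
Let $u=\mu(\partial^-C)/\mu(C)$ and $v=\mu(\partial^+C)/\mu(C)$. Then $u,v\geq1$ and $(u-1)+(v-1)=2h$. Since $C_x\subseteq\partial^-C$, we have $g\leq u$.

Next we show that $g$ is seldom much smaller than $1/v$. Let $U=\{x\colon g(x)<1/v\}$. For $z\in V^{t+1}$, write $z^{(i)}$ for the tuple obtained by deleting the $i$-th entry. Then
\[
\one[z\in\partial^+C]\geq\sum_{i\colon z_i\in U}\frac{\one[z^{(i)}\in C]}{|z\cap U|}.
\]
Let $e$ be a uniformly random member of $C$. Averaging over $z$ and applying Jensen's inequality gives
\[
v\geq(t+1)\mu(U)\,\E\Big[\frac1{|e\cap U|+1}\Big]\geq\frac{t\,\mu(U)}{t\,\E_x[g\one_U]+1}.
\]
This rearranges to $\E_x[(1/v-g)\one_U]\leq1/t$.

As $0\leq u-g\leq u$, we have $(u-g)(g-1/v)\geq-u(1/v-g)\one_U$ at every point. Taking expectations and using $\E_xg=1$, we find that
\[
\E_x\,g^2\leq1+(u-1)\Big(1-\frac1v\Big)+\frac ut\leq1+(u-1)(v-1)+\frac ut.
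\]
Part~(a) follows, because $(u-1)(v-1)\leq h^2$ and $u\leq1+2h$.

For~(b), note that $y\in\partial^-(C_x)$ implies $(x,y)\in\partial^-C$, and that $y\in\partial^+(C_x)$ implies $(x,y)\in\partial^+C$. Hence
\[
\E_x\,g(x)\big(h(C_x)+1\big)=\frac{\E_x\big[\mu(\partial^-(C_x))+\mu(\partial^+(C_x))\big]}{2\mu(C)}\leq h+1.\qedhere
\]
\end{proof}

\subsection{Proof of the Shadow Lemma}

We expose a random member of $C$ one entry at a time, and discard the outcomes in which some link has large shadows.

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Let $(X_1,\dots,X_k)$ be a uniformly random member of $C$. Set $C_0=C$, and let $C_i\subseteq V^{k-i}$ be the link of $X_i$ in $C_{i-1}$. Write $g_i=g_{C_i}$. Given $X_1,\dots,X_i$, the entry $X_{i+1}$ has density $g_i$. Since $\mu(C_k)=1$, we always have
\begin{equation}\label{eq:telescope}
\prod_{i=0}^{k-1}g_i(X_{i+1})=\frac1{\mu(C)}.
\end{equation}

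By Proposition~\ref{prop:link}(b), the sequence $h(C_0),\dots,h(C_{k-1})$ is a non-negative supermartingale, and it starts at $h(C)\leq\gamma$. Let $\beta=(1+1/k)\gamma$. By the maximal inequality, with probability at least $1-\gamma/\beta=1/(k+1)$ all terms of the sequence are at most $\beta$. So by~\eqref{eq:telescope}, the random variable
\[
L=\prod_{i=0}^{k-1}g_i(X_{i+1})\,\one[h(C_i)\leq\beta]
\]
satisfies $\E L\geq1/((k+1)\mu(C))$.

On the other hand, given $X_1,\dots,X_i$, the factor with index $i$ has expectation $\one[h(C_i)\leq\beta]\,\E_x\,g_i(x)^2$. By Proposition~\ref{prop:link}(a), this is at most $1+\beta^2+(1+2\beta)/(k-i)$. Integrating out the entries from last to first, we obtain
\[
\E L\leq\prod_{t=1}^k\Big(1+\beta^2+\frac{1+2\beta}{t}\Big)\leq e^{k\beta^2}(ek)^{1+2\beta}.
\]
The lemma follows by comparing the two estimates, as $k\beta^2\leq\gamma^2(k+3)$, $2\beta\leq3\gamma$ and $k+1\leq ek$.
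\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the edge density and minimum $d$-degree thresholds for tight cycles on $\alpha n$ vertices tend to $\alpha$ as $k$ grows, provided that $k-d$ is much larger than $\log^2k$. Three questions remain open.

The first concerns the second-order term. For fixed $\alpha$, we have not proved any upper bound below $\alpha$. We expect that the two losses in~\eqref{eq:condition} cannot be avoided simultaneously.

\begin{conjecture}
For every $0<\alpha<1$, we have $\alpha-\lc_0(k,\alpha)=\Theta(1/\sqrt k)$ as $k\to\infty$.
\end{conjecture}

The second concerns the factor $\log k$ in Theorem~\ref{thm:degree}. It is the price of using enough seeds for the union bound behind~\eqref{eq:good}. We do not know whether $\lc_d(k,\alpha)\to\alpha$ under the sole assumption that $k-d\to\infty$. In particular, our method says nothing about codegrees, and it would be interesting to decide whether $\lc_{k-1}(k,\alpha)$ stays bounded away from $0$ as $k$ grows.

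Lastly, there is a gap between the two exponents in Theorem~\ref{thm:components}. The lower bound treats the two shadows of a component separately, whereas the packing has to pay for both of them at once. We believe that the packing gives the right answer.

\begin{conjecture}
For every $0<\delta<1$, we have $\tc_k(\delta)=e^{-(c_-(\delta)+o(1))k}$ as $k\to\infty$.
\end{conjecture}

\end{document}
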